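# Trembling toward the Closest Race: Duverger's Law and Condorcet Winners in Noisy Plurality Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pivotal-voter models explain why plurality elections have two serious candidates, but they allow almost any two. We study which pair survives when voters repeatedly best respond to polls and their ballots really tremble. For any number of candidates and every large electorate without a near-unanimous favorite, we prove that voters coordinate on two candidates in all but a $p^{\Omega(N)}$ fraction of rounds. Here $N$ is the number of voters, and the bound is uniform in the tremble probability $p\le 1/2$. We prove a corresponding law for sampled polls. This confirms, for both kinds of noise, an expectation of Weigel, Berriaud and Wattenhofer.

Trembles also select among pairs. The surviving race is essentially at least as close as every race involving the Smith set. Under impartial culture, with probability tending to one, it is exactly the closest such race. In particular, a Condorcet winner ends up facing her strongest rival, whatever the initial ballots. If polls never report a near-tie for second place, this selection holds without any distributional assumption. Near-ties are a real obstruction: they can exclude a Condorcet winner even when she is also the truthful plurality winner.

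## 1 Introduction

Two parties have shared the vote for years, and one of them always wins comfortably. Then a stray poll puts a newcomer just ahead of the habitual loser, and the opposition regroups behind her. If she also loses badly, she is replaced in the same way. If she wins, it is the old winner's turn to be exposed. The pair is safest when its two sides are nearly even. Does such a process keep returning to two candidates, and if so, to which two?

Duverger's law [4] concerns the first question. Its formal derivations say little about the second, because the belief that only two given candidates matter tends to confirm itself [14, 17]. Weigel, Berriaud and Wattenhofer [21] recently gave a dynamic account in which all voters respond to a poll under trembling-hand beliefs. Their dynamics typically freeze on the two initial leaders, but can also cycle forever. They propose two stochastic variants, with realized trembles and with sampled polls, and expect both to favor two-candidate profiles in the long run. We prove this, and show that trembles also decide between pairs.

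**Contributions.** Section 4 establishes Duverger's law in the long run. Theorem 1 treats realized trembles with exact best responses. One bound covers both a fixed electorate with vanishing noise and a growing electorate with fixed noise. The theorem also rules out races that are more lopsided than the closest race involving the Smith set. Theorem 2 proves Duverger's law for sampled polls.

Section 5 identifies the surviving pair. It is the closest race involving the Smith set whenever polls break near-ties for second place (Theorem 3). With exact polls, the same holds under a condition on preferences (Theorem 4) that impartial culture satisfies with probability tending to one (Corollary 1). Theorem 5 shows that some condition is needed, even for three candidates and single-peaked preferences.

## 2 Related work

**Duverger's law and equilibrium selection.** Palfrey [17] and Myerson and Weber [14] derive two-candidate equilibria from pivot probabilities. Fey [6] shows that equilibria with a tie for second place are unstable. We find that such ties, although rarely visited, can decide the long-run outcome. Robustness to miscounts leaves two vote-getters but excludes only the Condorcet loser as a winner [12]. Andonie and Kuzmics [1] show that a poll can coordinate a divided majority. Our beliefs are those of Obraztsova et al. [15], and our update rule is that of [21].

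**Iterative and poll-based voting.** Simulations suggest that iterative voting improves Condorcet efficiency [8, 11], and Kavner and Xia [10] prove an average welfare gain. Vasselai [20] proves convergence of synchronous pivotal voting in large electorates. The rule of choosing between the two front-runners goes back to the poll assumption of Brams and Fishburn [2]; see also [18]. We know of no earlier proof that plurality best-response dynamics attain Condorcet efficiency tending to one.

**Stochastic stability.** Selection by rare mistakes is due to Kandori, Mailath and Rob [9] and Young [22]. Our comparison of entry and exit costs follows the idea of Ellison [5]. Sandholm [19] studies joint limits in noise and population size for two-strategy games. Closest in conclusion, Okada and Sawa [16] show that a Condorcet winner is stochastically stable when a status quo faces random challengers in binary votes. There the procedure supplies the pairwise contests. Here all candidates are always on the ballot, and the contests must emerge from best responses. Estimating pivot probabilities by large deviations follows Myerson [13].

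## 3 Model: Polls, Realized Trembles, and Races

There are $N$ voters and a set $M$ of $m\ge3$ candidates. Voter $i$ has utilities $u_i:M\to[0,1]$, any two of which differ by at least $N^{-3}$. For a count vector $v$, let $W(v)$ be the set of plurality winners. A set of candidates is valued at its average utility.

**Trembles and responses.** Let $0<p\le1/2$ and put
$$\beta=\frac p{m-1},\qquad \theta=1-m\beta\ge\frac14,\qquad \kappa=\frac{1-p}\beta .$$
Each ballot independently stays put with probability $1-p$ and moves to each other candidate with probability $\beta$. Write $P_x$ for the law of the resulting counts when the initial counts are $x$.

In each round, the voters' *intended* ballots tremble into *cast* ballots, and a poll publishes the cast counts $n$. Each voter subtracts her own cast ballot to obtain private counts $q$. Her next intended ballot is a candidate $c$ maximizing $\mathbb E_{v\sim P_q}\,u_i(W(v+\mathbf e_c))$, with ties broken by any fixed rule. This is the exact update $F_p$ of [21], applied to ballots that tremble at the believed rate.

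The cast profiles form a Markov chain with positive transition probabilities. Its unique stationary distribution $\pi$ gives the long-run frequencies from every start. We repeatedly use *flow balance*: in stationarity, a step into a set of states is exactly as likely as a step out of it.

**Races.** A *race* is a pair $e=\{A,B\}$. Its *runoff* is the profile in which everyone supports her preferred member of $e$. The runoff has counts $a_e\ge b_e$ and *margin* $\mu_e=a_e-b_e$. A member with $a_e$ votes is a *winner* of $e$.

The *Smith set* $\mathcal S$ is the smallest nonempty set whose members strictly beat all non-members. Each member reaches every candidate through a chain of wins or ties. A *Smith race* is a race that meets $\mathcal S$; its winners lie in $\mathcal S$. Let $\mu^*$ be the smallest margin of a Smith race. If there is a Condorcet winner, $\mu^*$ is her margin over her strongest rival.

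An electorate is *$\delta$-contested* if no candidate is the favorite of more than $(1-\delta)N$ voters.

**Conventions.** Throughout, $N$ exceeds a sufficiently large constant. This constant and those in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $m$ and $\delta$. Dependence on $p$ is allowed only in Section 5.2 and Appendix C.

**Lemma 1 (Small changes).**

(a) *Changing one ballot of $x$ changes the $P_x$-probability of any event by a factor of at most $\kappa$.*

(b) *If $v_c\ge1$, then $P_x(v-\mathbf e_c+\mathbf e_d)\ge \frac{v_c}{\kappa(v_d+1)}P_x(v)$. With at most $2N$ ballots, moving $j$ ballots of $v$ therefore multiplies its probability by at least $p^{O(j\log N)}$.*

(c) *In a count vector of total at least $2mg$, both leaders can be put at least $g$ ahead of everyone else by moving at most $mg$ ballots, all to the leaders.*

*Proof.* The probabilities of a ballot's destinations differ by a factor of at most $\kappa$, which gives (a). For (b), double count the pairs of outcomes that differ by one ballot moved from $c$ to $d$. For (c), let $A$ be first and $B$ second. Move $\min\{g,v_c\}$ ballots from each other candidate $c$ to $A$. If $v_B<g$, also move $g-v_B$ ballots from $A$ to $B$. ∎

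## 4 Duverger's Law in the Long Run

We show that a runoff is hard to leave, whereas an ambiguous poll is comparatively easy to leave. Both best responses and exits depend on how likely one candidate is to catch up with another, so we start there.

### 4.1 Clear Polls

Let $x$ have total $T\in[N-1,2N]$, and let candidates $X,Y$ have $x_X=a\ge x_Y=b$. For $t\ge0$, put $z_X=e^{-t}$, $z_Y=e^t$, and $z_c=1$ otherwise. Write
$$Z=\sum_cz_c,\qquad H_c=\theta z_c+\beta Z,\qquad H_0=\theta+\beta Z.$$
Then
$$G(t):=\mathbb E_{P_x}e^{t(v_Y-v_X)}=H_X^{\,a}H_Y^{\,b}H_0^{\,T-a-b}.$$
Define the *cost* $J(a,b)$ by $p^{J(a,b)}=\min_{t\ge0}G(t)$. This also makes sense for real $a\ge b\ge0$ with $a+b\le T$.

At the minimizer $t$, define the *tilted law* $Q(v)=P_x(v)e^{t(v_Y-v_X)}/G(t)$. Ballots remain independent under $Q$, and the mean counts are
$$\nu_c=z_c\Bigl(\omega+\frac{\theta x_c}{H_c}\Bigr),\qquad \omega=\beta\sum_d\frac{x_d}{H_d}.\tag{1}$$

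**Lemma 2 (Catching up).**

(a) *We have $\nu_X=\nu_Y$ and $1+\frac{\theta(a-b)}{4pT}\le e^{2t}\le\kappa$.*

(b) *For every event $E$ and $j\ge0$, $P_x(E\text{ and }v_Y\ge v_X-j)\le p^{J(a,b)-O(j)}Q(E)$.*

(c) *Some vector $v^\circ$ with $\|v^\circ-\nu\|_\infty\le m^2$ has $P_x(v^\circ)\ge p^{J(a,b)+O(\log N)}$. Also $P_x(v_X=v_Y)\ge p^{J(a,b)+O(\log N)}$.*

(d) *If $(a',b')$ is $(a+g,b)$ or $(a,b-g)$, with $g\ge0$, then*
$$\Omega\bigl(g(a'-b')/N\bigr)\le J(a',b')-J(a,b)\le O(g).$$

*Proof.* (a) The function $\log G$ is convex, with derivative $-\theta(a-b)$ at zero. Under a tilt $s$ with $e^{2s}>\kappa$, every ballot is likelier to land on $Y$ than on $X$, so the derivative is positive. Hence $e^{2t}\le\kappa$, and the derivative $\nu_Y-\nu_X$ vanishes at $t$.

Under tilt $s$, a ballot trembles with probability at most $2pe^{2s}$. Summing variances gives $(\log G)''(s)\le8Tpe^{2s}$. Integrating yields $\theta(a-b)\le4Tp(e^{2t}-1)$.

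Since $1+r/p\ge p^{-r}$ for $r\in[0,1]$, we also obtain
$$\frac{\theta(a-b)}{8T}\log\frac1p\le t\le O\Bigl(\log\frac1p\Bigr).\tag{2}$$

(b) This follows from the definition of $Q$ and (2).

(c) A mode $k$ of a multinomial with $r$ trials and probabilities $\varphi$ satisfies $k_c\varphi_d\le(k_d+1)\varphi_c$ for all $c,d$. Summing over either index gives $r\varphi_c-1\le k_c\le(r+m)\varphi_c$. The mode has probability at least $(r+1)^{-m}$.

Under $Q$, the counts are a sum of $m$ independent multinomials. Let $v^\circ$ be the sum of their modes. Then $Q(v^\circ)\ge N^{-O(1)}$ and $|v^\circ_Y-v^\circ_X|\le2m^2$, which gives the first claim. For the second, move the difference to a third candidate using Lemma 1(b).

(d) Going from $(a,b)$ to $(a',b')$ divides $G$ by $(H_0/H_X)^g$ or $(H_Y/H_0)^g$. At every tilt $t$, both ratios lie in $[1,e^t]$. Thus $J$ is monotone along the way, and evaluating at the minimizer for $(a',b')$ gives the upper bound.

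If $e^{2t}\le\kappa$, then $\beta Z\le me^{-t}$. Both ratios are then at least
$$1+\frac{\theta(e^t-1)}{m+1}\ge e^{\theta t/(m+1)}.$$
Take $t$ to be the minimizer for the midpoint of $(a,b)$ and $(a',b')$, whose gap is at least $(a'-b')/2$. Apply the last inequality to the remaining half of the change. Together with (2), this gives the lower bound. ∎

Sort a poll as $n_{(1)}\ge n_{(2)}\ge\cdots$. Call it *clear* if
$$(n_{(2)}-n_{(3)})(n_{(1)}-n_{(3)})\ge KN\log N,$$
where $K=K(m)$ is fixed by the next lemma. When the leader is ahead by $\Omega(N)$, the runner-up needs a lead of only $O(\log N)$.

**Lemma 3 (Response to a clear poll).** *For sufficiently large $K$, every clear poll of total between $N$ and $2N$ makes each voter's preferred leader her unique best response.*

*Proof.* Deleting one ballot at most halves each factor above. Name the leaders so that $q_A\ge q_B$. For every other $c$, we have $(q_B-q_c)(q_A-q_c)\ge\frac K4N\log N$. Lemma 2(b)–(d) gives
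$$P_q(v_c\ge v_A-1)\le p^{\Omega(K\log N)-O(\log N)}P_q(v_A=v_B),$$
with constants independent of $K$. Let $\mathcal B$ be the event that some $c\notin\{A,B\}$ is within one vote of the maximum of $v$. For large $K$,
$$\Pr(\mathcal B)\le N^{-4}\Pr(v_A=v_B),\qquad \Pr(v_A=v_B)>0.\tag{3}$$

Outside $\mathcal B$, no ballot makes a third candidate a winner, so voting for the preferred leader is weakly best. If also $v_A=v_B$, it beats every alternative by at least $N^{-3}/2$. On $\mathcal B$, it loses at most $1$. By (3), its expected advantage is positive. ∎

### 4.2 Realized Trembles

Write $R(b)=J(b,0)$, with $T=N$, and $R_e=R(b_e)$. Then $R(0)=0$, and Lemma 2(d) gives
$$\Omega\bigl((b'-b)b'/N\bigr)\le R(b')-R(b)\le O(b'-b)\qquad(b\le b').\tag{4}$$
So $R_e$ is larger for closer races. The next lemma shows that $R_e$ is the cost of leaving $e$, and that any challenger can replace the loser at essentially this cost.

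**Lemma 4 (Leaving a runoff).** *Let the intended profile be the runoff of $e=\{A,B\}$, with winner $A$.*

(a) *For each $C\notin e$, the poll is clear with leaders $\{A,C\}$ with probability at least $p^{R_e+O(\log^2N)}$. It satisfies $n_A>n_B=n_C$ with probability at least $p^{R_e+O(\log N)}$.*

(b) *The poll fails to be clear with leaders $e$ with probability at most $p^{R_e-O(\log N)}$.*

Appendix A gives the proof. Let $\pi_e$ be the stationary probability of a clear poll with leaders $e$, and $\pi_\perp$ that of an unclear poll. By Lemma 3, the intended profile after a clear poll is the runoff of its leaders.

**Theorem 1 (Long-run Duverger).** *For every $\delta$-contested electorate and every $0<p\le1/2$,*
$$\pi_\perp\le p^{\Omega(N)}.$$
*Moreover, every race $e$ with $\mu_e\ge\mu^*$ satisfies*
$$\pi_e\le p^{\,\Omega(\mu_e-\mu^*)-O(\log^2N)}.$$

*Proof.* Let $e^*$ be a Smith race of margin $\mu^*$, and put $R^*=R_{e^*}$.

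*The closest Smith race is costly to leave.* If $|\mathcal S|=1$, at least $\delta N/m$ voters prefer some rival to the Condorcet winner. Otherwise $\mathcal S$ contains a cycle of wins or ties. Every voter opposes at least one of its edges, so some edge is opposed by at least $N/m$ voters. In both cases $b_{e^*}=\Omega(N)$, and (4) gives $R^*=\Omega(N)$.

*Comparing races.* Put $\phi_e=\pi_ep^{R_e}$. Suppose $f\ne e$ contains a winner of $e$. By Lemma 4, the flow into clear polls with leaders $f$ is at least $\phi_ep^{O(\log^2N)}$, and the flow out is at most $\phi_fp^{-O(\log N)}$. Hence $\phi_e\le p^{-O(\log^2N)}\phi_f$.

Now fix any $e$. Choose $A_0,\dots,A_r$, with $r<m$, such that $A_0$ wins $e$, $A_r$ wins $e^*$, and each $A_{j+1}$ beats or ties $A_j$. This is possible because $A_r\in\mathcal S$. In the sequence
$$e,\ \{A_0,A_1\},\ \dots,\ \{A_{r-1},A_r\},\ e^*,$$
each race contains a winner of its predecessor. Since $\pi_{e^*}\le1$,
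$$\pi_e\,p^{R_e}\le p^{R^*-O(\log^2N)}\qquad\text{for every race }e.\tag{5}$$
The second claim follows from (4) and (5).

*Unclear polls.* From any intended profile, the likeliest poll has probability at least $(N+1)^{-m}$. Apply Lemma 1(b) and (c) to it, with $g=\lceil\sqrt{KN\log N}\rceil$. The poll is therefore clear with probability at least $p^{O(g\log N)}$. By Lemma 4(b) and (5), the flow into unclear polls is at most $p^{R^*-O(\log^2N)}$. Flow balance gives
$$\pi_\perp\le p^{R^*-O(\sqrt N\log^{3/2}N)}=p^{\Omega(N)}.\tag{6}$$
This proves the first claim. ∎

The threshold on $N$ does not depend on $p$. For a fixed large contested electorate, all stationary mass therefore moves to runoff profiles as $p\to0$, whatever cycles the noiseless dynamics have.

### 4.3 Sampled Polls

In the second variant, nobody trembles. Each poll $n$ counts $k$ ballots drawn independently and uniformly from the current profile. A voter does not learn who was drawn. She starts from a uniform prior on the counts $v$ of the other ballots, conditions on the current poll, and best responds. If her own ballot is $s$, her posterior is proportional to
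$$w(y)=\prod_cy_c^{\,n_c},\qquad y=v+\mathbf e_s .$$

**Theorem 2 (Sampled polls).** *Suppose $b_e\ge\delta N$ for every race $e$, and $\log^4N\le k\le N$. Under every stationary distribution, three or more candidates receive votes with probability at most $e^{-\Omega(k)}$.*

*Proof.* Appendix B shows that (3) holds whenever two candidates lead all others in the sample by $g=\lceil K'\sqrt{k\log N}\rceil$, for a constant $K'$. As in Lemma 3, the next profile is then their runoff. Note that $g\log N=o(k)$.

At a runoff, both candidates receive at least $\delta k/2\ge g$ responses, except with probability $e^{-\Omega(k)}$. So the flow out of the set of runoffs is at most $e^{-\Omega(k)}$.

At a profile with at least three supported candidates, take a likeliest poll, choosing both leaders among the supported candidates. It has probability at least $(k+1)^{-m}$. Moving one response to a supported candidate multiplies this by at least $1/(kN)$. By Lemma 1(c), the next profile is a runoff with probability at least $e^{-O(g\log N)}=e^{-o(k)}$. Flow balance proves the claim. ∎

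## 5 Which Two Candidates Survive?

We return to realized trembles. Theorem 1 leaves room for a very close race between two candidates outside the Smith set. To reach such a race, the process must remove a winner. A single poll does this only at a high cost. The other route passes through a near-tie for second place, where two challengers can draw votes from the winner at once.

Define the *handicap* of a race by
$$\Delta_e=\begin{cases}\mu_e-\mu^*,&e\text{ is a Smith race},\\ \mu_e+\mu^*,&\text{otherwise.}\end{cases}$$
We say that the dynamics *select the closest Smith race* if
$$\pi_e\le p^{\,\Omega(\Delta_e)-O(\log^2N)}\qquad\text{for every race }e.\tag{7}$$
A handicap of $\log^3N$ votes is then enough to make a race negligible.

### 5.1 Polls without Near-Ties

A *sharpened* poll picks two leaders, breaking ties by a fixed rule, and adds $\lceil\sqrt{KN\log N}\rceil$ to both of their counts. This is a vanishing fraction of the vote. Voters respond to the published counts as before. Every published poll is clear, so by Lemma 3 everyone chooses between the two front-runners. Here $\pi_e$ refers to the published poll.

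**Theorem 3 (Selection with sharpened polls).** *With sharpened polls, (7) holds for every $\delta$-contested electorate and every $0<p\le1/2$.*

*Proof.* Sharpening preserves the leaders of a clear poll. The derivation of (5) is therefore unchanged, and it gives (7) for Smith races.

Put $R^+=R((N+\mu^*)/2)$. For a Smith race $e$ with winner $A$ to be followed by a non-Smith race, some $C\notin e$ must have $n_C\ge n_A$. By Lemma 2(b), this has probability at most $mp^{R(a_e)}\le mp^{R^+}$.

By Lemma 4(a), with a challenger from $\mathcal S$, a non-Smith race $f$ is followed by a Smith race with probability at least $p^{R_f+O(\log^2N)}$. Flow balance gives $\pi_f\le p^{R^+-R_f-O(\log^2N)}$. Finally, (4) gives $R^+-R_f=\Omega(\mu^*+\mu_f)$. ∎

Thus a Condorcet winner whose margins are at least $\log^3N$ wins the intended vote in almost every round. This holds even if she is nobody's favorite.

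### 5.2 Condorcet Winners in Typical Elections

We now use exact polls and fix $p$. Put $\gamma=1/(4\kappa^3)$. In a triple $\{A,B,C\}$, a voter *backs $A$ against $B$* if
$$u(A)>u(B)\qquad\text{and}\qquad u(C)-u(A)\le\gamma\bigl(u(A)-u(B)\bigr).$$
Such a voter ranks $A$ first of the three, or a close second and well above $B$.

Call $A$ *$\delta$-resilient* if, for all distinct $B,C\ne A$, at least $(\frac13+\delta)N$ voters back $A$ against $B$ in $\{A,B,C\}$, and at least $\delta N$ voters rank $A$ last of the three. The first requirement keeps $A$ among the leaders. It resembles Durand's super Condorcet condition for instant runoff [3]. The second keeps a fourth candidate from joining a tie.

A *dead heat behind $A$* is an unclear poll in which $A$ leads by at least $\varepsilon N$ and, if $m\ge4$, $n_{(3)}-n_{(4)}\ge\varepsilon N$. Its *challengers* are the second and third candidates. Appendix C proves the following lemma.

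**Lemma 5 (Dead heats).** *The following hold for every sufficiently small fixed $\varepsilon>0$.*

(a) *From the runoff of a race $e$ with winner $A$ and $b_e\ge\delta N$, the poll is either clear with $A$ among its leaders or a dead heat behind $A$, except with probability $p^{R(a_e)-O(\log N)}+p^{R_e+\Omega(N)}$.*

(b) *After a dead heat behind $A$, every voter chooses $A$ or a challenger. No voter who ranks $A$ last of the three chooses $A$. For one of the two challengers, all voters who back $A$ against that challenger choose $A$.*

**Theorem 4 (Selection with exact polls).** *For fixed $m$, $\delta$ and $p$, there is $\eta>0$ with the following property. If every member of $\mathcal S$ is $\delta$-resilient and $\mu^*\le\min_e\mu_e+\eta N$, then (7) holds.*

*Proof.* Resilience forces $\delta\le1/3$ and gives $b_e\ge\delta N$ for every Smith race. It also makes the electorate $\delta$-contested, since a majority favorite belongs to $\mathcal S$. Theorem 1 therefore covers the Smith races.

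Take $\varepsilon\le\theta\delta/3$ as in Lemma 5. Let $U$ be the set of states whose poll is either clear with a leader in $\mathcal S$, or a dead heat behind a member of $\mathcal S$.

*Dead heats rarely lead out of $U$.* Consider a dead heat behind $A\in\mathcal S$. Let $x$ be the next intended counts, and name the challengers so that $x_B\ge x_C$. By Lemma 5(b), $x$ is supported on $\{A,B,C\}$, with $x_A\ge(\frac13+\delta)N$ and $x_B\ge\delta N/2$. In particular, $x_A-x_C\ge3\delta N/2$.

By Hoeffding's inequality, each $n_c$ is within $\theta\delta N/20$ of its mean $\theta x_c+\beta N$, except with probability $p^{\Omega(N)}$. In that case
$$n_A-n_c\ge1.4\,\theta\delta N\quad(c\ne A,B),\qquad n_B-n_c\ge0.4\,\theta\delta N\quad(c\ne A,B,C).$$
So $A$ is a leader and $n_A-n_{(3)}\ge1.4\,\theta\delta N$. If the poll is unclear, then $n_{(2)}-n_{(3)}=O(\log N)$, and the two displayed inequalities make it another dead heat behind $A$. Either way, the state remains in $U$.

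*Flow balance.* By (6), dead heats contribute at most $p^{R^*+\Omega(N)}$ to the flow out of $U$. Lemma 5(a) and (5) bound the contribution of clear polls. The total is at most
$$p^{R^+-O(\log N)}+p^{R^*+\alpha N},$$
where $R^+=R((N+\mu^*)/2)$ and $\alpha>0$ does not depend on $\eta$.

By Lemma 4(a), a non-Smith race $f$ sends a flow of at least $\pi_fp^{R_f+O(\log^2N)}$ into $U$. By (4), $R^+-R_f=\Omega(\Delta_f)$ and $R_f\le R^*+O(\eta N)$. Choose $\eta$ so that $R_f\le R^*+\alpha N/2$. Since $\Delta_f\le2N$, we obtain (7). ∎

Now draw the utility vectors independently from a fixed bounded, positive density on $[0,1]^m$ that is symmetric in the candidates. Independent uniform utilities are one example. The rankings then follow impartial culture. Constants below may depend on the density.

**Corollary 1 (Random elections).** *Fix $m$ and $p$. With probability $1-O(N^{-1/2}\log^3N)$ over the electorate, there is a unique closest Smith race $e^*$, and*
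$$\pi_{e^*}\ge1-e^{-\Omega(\log^3N)}.$$
*On this event, if a Condorcet winner exists, the intended profile is almost always her runoff against her strongest rival.*

*Proof.* Since the density is bounded, all utility gaps are at least $N^{-3}$ with probability $1-O(N^{-2})$.

A voter ranks $A$ first in a triple with probability $1/3$, and last with probability $1/3$. With an additional positive probability, $0<u(C)-u(A)\le\gamma(u(A)-u(B))$. By Hoeffding's inequality, all candidates are $\delta$-resilient for some fixed $\delta>0$, and all margins are below $\eta N$, except with exponentially small probability.

For two distinct races, the sum and the difference of their signed margins are sums of $N$ independent copies of a bounded nonconstant variable. By the Berry–Esseen theorem, all margins differ pairwise by at least $\log^3N$ with the stated probability. Then $\Delta_e\ge\log^3N$ for every $e\ne e^*$. Apply Theorems 1 and 4. ∎

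Without trembles, truthful voting typically leads to the runoff of the two truthful leaders [21]. Under impartial culture, that runoff misses an existing Condorcet winner with probability bounded away from zero [7]. Any fixed $p\in(0,1/2]$ removes this failure in the long run. The statement concerns intended ballots: since margins are of order $\sqrt N$, trembles can still reverse the count within the selected race.

### 5.3 When the Condorcet Winner Is Squeezed Out

With exact polls, (7) can fail. Consider three candidates on a line, in the order $B,A,C$.

**Theorem 5 (Squeeze).** *There is an absolute constant $\eta>0$ with the following property. Let two wings each contain at least $(\frac13-\eta)N$ and fewer than $N/3$ voters. Their utilities for $(B,A,C)$ are $(1,\rho,0)$ and $(0,\rho,1)$, with $\rho\le1/8$. Let all other voters rank $A$ first, and let $\mu_{\{B,C\}}\le N/4$. Then, for every $0<p\le1/2$,*
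$$\pi_{\{B,C\}}\ge1-p^{\Omega(N)}.$$

Here $A$ is the truthful plurality winner and wins both of her races by more than two to one.

*Proof.* Let $f=\{B,C\}$, and let $e$ be a race containing $A$. By Lemma 4(a), the runoff of $e$ produces a poll with $n_A>n_B=n_C$ with probability at least $p^{R_e+O(\log N)}$. Appendix D shows that every wing voter then chooses her favorite.

Changing at most $4\eta N+2$ of the resulting intended ballots would give both $B$ and $C$ at least $(\frac13+\eta)N$. The next poll would then be clear with leaders $f$ with probability at least $1/2$. By Lemma 1(a), this event has probability at least $p^{O(\eta N)}$ without the change.

Flow balance at $f$ and Lemma 4(b) now give $\pi_e\le p^{R_f-R_e-O(\eta N)}$. We have $R_f-R_e\ge R(3N/8)-R(N/3)=\Omega(N)$, and none of these implied constants depends on $\eta$. For small $\eta$, therefore, $\pi_e\le p^{\Omega(N)}$. Theorem 1 bounds $\pi_\perp$. ∎

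## 6 Discussion

**Summary of findings.** Noise makes Duverger's law independent of the starting profile and of the cycles of the deterministic dynamics. Trembles also break the indeterminacy between pairs. Under impartial culture, or with sharpened polls, they select the closest race involving the Smith set, although no voter ever reports a ranking.

**What drives selection, and what breaks it.** A runoff is only as durable as its loser's support, which favors close races. Replacing the loser keeps the winner in place, which moves the process toward the Smith set. Dead heats can defeat the second effect, but the bound on margins in Theorem 1 holds regardless of them.

**Polls in practice.** Theorems 3 and 5 give opposite outcomes for the same electorate, so the way a near-tie is reported can decide which candidates survive. These are long-run statements. By Lemma 4, a competitive runoff lasts for exponentially many rounds, and the noiseless analysis of [21] remains the better guide to a single campaign.

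**Open questions.** We have not determined the surviving pair for every electorate under exact polls. Outside the cases above, it can depend on cardinal responses to ties among several challengers. For sampled polls, we prove Duverger's law but no selection result. It is also open whether a natural form of correlated noise produces the same selection quickly, and what changes under asynchronous revisions.

## Appendix A: Proof of Lemma 4

Write $a=a_e$ and $b=b_e$. Fix $C\notin e$ and tilt with $X=B$, $Y=C$, so that the cost is $R_e$. Put $\xi=\theta e^{-t}+\beta Ze^t$, and note that $(e^t+1)H_B=H_0+\xi$. By Lemma 2(a),
$$1\le H_0\le m+1,\qquad \Omega(b/N)\le\beta e^{2t}\le\xi\le m+1.$$
By (1), the equation $\nu_B=\nu_C$ reads $(e^{2t}-1)\omega=\theta b/H_B$. Hence $(e^t-1)\omega=\theta b/(H_0+\xi)$. For $D\notin\{A,B,C\}$, it follows that
$$\nu_C-\nu_D=\frac{\theta b}{H_0+\xi}=\Omega(b),\qquad
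\nu_A-\nu_C=\frac{\theta(a-b)}{H_0}+\frac{\theta b\,\xi}{H_0(H_0+\xi)}\ge\alpha_0N.\tag{8}$$
Here $\alpha_0\in(0,1/5]$ is a constant, since $(a-b)+b^2/N=\Omega(N)$.

**Part (a).** Start from the vector $v^\circ$ of Lemma 2(c). By (8), moving $\lceil2m^2+(2K/\alpha_0)\log N\rceil$ ballots from $A$ to $C$ gives a clear poll with leaders $\{A,C\}$. Alternatively, moving at most $2m^2$ ballots from $B$ or $C$ to $A$ gives $n_A>n_B=n_C$. Lemma 1(b) yields both bounds.

**Part (b).** Put $V=n_A-(n_B+n_C)/2$. We first show that, for a constant $\alpha_1>0$,
$$Q(V\le\alpha_0N/2)\le p^{\alpha_1N}.\tag{9}$$
The event implies $n_A\le2N/5$, so at least $N/10$ supporters of $A$ tremble. Under $Q$, each does so with probability at most $\beta Z/H_0\le m\sqrt p$. The event thus has probability at most $2^N(m\sqrt p)^{N/10}$. This is at most $p^{N/40}$ when $p$ is below some $p_0(m)$. For $p\ge p_0$, (9) follows from Hoeffding's inequality and (8).

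Fix a small constant $\zeta\le\alpha_0/2$ and put $j=(K/\zeta)\log N$. Suppose the poll is not clear with leaders $e$. Then the highest candidate $C\notin e$ satisfies one of the following:

- **(E1)** $n_C\ge n_B-j$;
- **(E2)** $n_C\ge n_A-j$;
- **(E3)** $n_B>n_C\ge\max\{n_A,n_B\}-\zeta N$.

For each $C$, Lemma 2(b) bounds the probability of (E1) by $p^{R_e-O(\log N)}$. With $X=A$, it bounds that of (E2) by $p^{R(a)-O(\log N)}$, and $R(a)\ge R_e$.

Event (E3) implies $V\le\zeta N$ and $n_C\ge n_B-\zeta N$. By Lemma 2(b) and (9), its probability is at most $p^{R_e-O(\zeta N)+\alpha_1N}$. For small $\zeta$, this is $p^{R_e+\Omega(N)}$. Summing over $C$ completes the proof. ∎

## Appendix B: Responses to Sampled Polls

Suppose $n_A\ge n_B\ge n_c+g$ for all $c\notin\{A,B\}$. We verify (3) for the posterior of Section 4.3.

Let $w^*$ be the maximum of $w$ over real $y\ge0$ with total $N$ and $y_B\ge y_A$. By concavity of $\log w$, it is attained at
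$$y_A=y_B=\frac{N(n_A+n_B)}{2k}\ge\frac Nm,\qquad y_c=\frac{Nn_c}k .$$
Change each coordinate by $O(1)$, lowering only $y_A$ and $y_B$, to obtain a positive integer vector of total $N$ with $v_A=v_B$. Its weight is at least $(1-O(1/N))^kw^*=\Omega(w^*)$, because $k\le N$.

Next suppose that some $c\notin\{A,B\}$ has the largest coordinate $y_c=L$. Put $r=g/(10k)\le1/10$. Exchanging coordinates $B$ and $c$ gives a vector $y'$ with $y'_B\ge y'_A$ and $w(y)\le(y_B/L)^gw(y')$.

If $y_B\le(1-r)L$, then $w(y)\le e^{-rg}w^*$. Otherwise, move mass $rL$ from $c$ to $B$ in $y'$. This preserves $y'_B\ge y'_A$ and increases $\log w$ by at least
$$r\Bigl(\frac{n_B}{1+r}-\frac{n_c}{1-2r}\Bigr)\ge r(g-5rk)=\frac{rg}2 .$$
In both cases, $w(y)\le e^{-g^2/(20k)}w^*$.

On the event $\mathcal B$, some $c\notin\{A,B\}$ has $y_c\ge\max y-2$. Move to $c$ the excess of every coordinate above $y_c$. These coordinates are $\Omega(N)$, so $w$ falls by at most a constant factor, and the preceding bound applies. There are at most $(N+1)^m$ count vectors. Hence
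$$\Pr(\mathcal B)\le O\bigl(N^me^{-g^2/(20k)}\bigr)\Pr(v_A=v_B),$$
which gives (3) for large $K'$. ∎

## Appendix C: Proof of Lemma 5

**Part (a).** We use the events of Appendix A. If none occurs, the poll is clear with leaders $e$. Events (E2) and (E3) already satisfy the claimed bound.

For (E1), choose $\varepsilon$ so that both gaps in (8) are at least $3\varepsilon N$. This is possible since $b\ge\delta N$. By Lemma 2(b) and Hoeffding's inequality under $Q$, the probability of (E1) together with $\|n-\nu\|_\infty>\varepsilon N$ is at most $p^{R_e+\Omega(N)}$. Every poll within $\varepsilon N$ of $\nu$ is either clear with $A$ first or a dead heat behind $A$.

**Part (b).** Let $B,C$ be the challengers, and fix a voter with private counts $q$. Since the poll is unclear, $|q_B-q_C|=O(\log N)$. Put $\Lambda=p^{J(q_A,\max\{q_B,q_C\})}$. For $c\in\{B,C\}$, define
$$\sigma_c=P_q(v_c-v_A\in\{0,1\}),\qquad \tau_c=P_q(v_A-v_c\in\{0,1\}).$$
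By Lemma 2(c) and (d), these four numbers are at least $N^{-O(1)}\Lambda$.

*Negligible events.* For $D\notin\{A,B,C\}$, Lemma 2(b) and (d) give $P_q(v_D\ge v_A-1)\le e^{-\Omega(N)}\Lambda$.

The event $\min\{v_B,v_C\}\ge v_A-1$ satisfies the same bound. To see this, suppose $q_B\ge q_C$ and tilt with $X=A$, $Y=B$. By (1), (2) and $H_B\le e^tH_0$,
$$\nu_A-\nu_C=\nu_B-\nu_C\ge(e^t-1)\omega=\Omega(N).$$
Thus $Q(v_C\ge v_A-1)\le e^{-\Omega(N)}$, and Lemma 2(b) applies.

*Expected gains.* Let $\Gamma_c$ be the expected gain of ballot $c$ over abstaining. Outside the negligible events, a ballot can only make or break a tie between $A$ and one challenger. Up to errors of size $e^{-\Omega(N)}\Lambda$,
$$2\Gamma_A=\sum_{c\in\{B,C\}}\sigma_c\bigl(u(A)-u(c)\bigr),\qquad 2\Gamma_c=\tau_c\bigl(u(c)-u(A)\bigr)\ \ (c=B,C),\qquad \Gamma_D=0 .$$
Utility gaps are at least $N^{-3}$, so the errors affect none of the following comparisons.

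The voter's favorite in the triple has a gain of at least $N^{-O(1)}\Lambda$. She therefore votes within the triple. If she ranks $A$ last of the three, then $\Gamma_A<0$, and she does not choose $A$.

Finally, rename the challengers so that $\sigma_B\ge\sigma_C$ for voter $1$. Any two voters' private counts differ by at most one ballot. By Lemma 1(a), $\sigma_C\le\kappa^2\sigma_B$ for every voter. Lemma 1(b), applied to vectors with $v_A=v_C+1$, gives $\tau_C\le\kappa\sigma_C$. Hence $\gamma(\sigma_C+\tau_C)\le\sigma_B/2$.

For a voter who backs $A$ against $B$, and every $c\ne A$, we obtain up to the same errors
$$2(\Gamma_A-\Gamma_c)\ge\sigma_B\bigl(u(A)-u(B)\bigr)-(\sigma_C+\tau_C)\max\{u(C)-u(A),0\}\ge\tfrac12\sigma_B\bigl(u(A)-u(B)\bigr).$$
She therefore chooses $A$. ∎

## Appendix D: The Wing Voters in Theorem 5

We use an exchange inequality from [21, Appendix C]. For three candidates and $p<2/3$, if $q_X\ge q_Y$ and $v_X\ge v_Y$, then $v$ is at least as likely under $P_q$ as the vector with $v_X$ and $v_Y$ exchanged.

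Let $n_A>n_B=n_C$, and consider a wing voter with favorite $B$. The other wing is symmetric. Her private counts satisfy $q_A\ge q_B\ge q_C-1$.

Ballot $c$ changes the winner set exactly on the event
$$E_c=\Bigl\{\max_{d\ne c}v_d-v_c\in\{0,1\}\Bigr\}.$$
On this event, its gain over abstaining is $\lambda(u(c)-u(L))$, where $L$ is the set of highest other candidates and $\lambda\in\{\frac13,\frac12,\frac23\}$. The expected gains therefore satisfy
$$\Gamma_B\ge\frac{1-\rho}3P_q(E_B)>0,\qquad \Gamma_A\le\frac{2\rho}3P_q(E_A),\qquad \Gamma_C\le0 .$$
Since $\rho<1/7$, it suffices to show $P_q(E_A)\le3P_q(E_B)$.

Split $E_A$ into $E'$, where $v_B\ge v_C$, and $E''$, where $v_C>v_B$. Exchanging $A$ and $B$ maps $E'$ into $E_B$ without lowering probabilities, so $P_q(E')\le P_q(E_B)$. If $q_B\ge q_C$, exchanging $B$ and $C$ likewise gives $P_q(E'')\le P_q(E')$, and we are done.

Otherwise $q_C=q_B+1$. Mark one ballot for $C$. The law of the unmarked counts is symmetric in $B$ and $C$. We split $E''$ into two cases.

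- *The marked ballot stays.* Exchange $B$ and $C$ in the unmarked counts. This preserves probabilities and sends $v\in E''$ to $(v_A,v_C-1,v_B+1)\in E_B$. This case contributes at most $P_q(E_B)$.
- *The marked ballot trembles.* Exchange $B$ and $C$ both in the unmarked counts and in the marked ballot's destination. This does not lower probabilities, and the result lies in $E'$. This case contributes at most $P_q(E')$.

Both maps are injective. Hence $P_q(E'')\le2P_q(E_B)$, as required. ∎
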